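# Exact Stability of Symmetry-broken Amplitude- and Phase-Locking: From Two Stuart-Landau Oscillators to Networks of Any Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two identical Stuart-Landau oscillators can lock to a common frequency with unequal amplitudes. We determine the stability of these states for all parameters of the supercritical model. One cubic polynomial gives the secondary Andronov-Hopf bifurcation that was previously located numerically. We also find all coupling phases that admit stable states, and the largest stable intensity contrast up to an additive constant. For all-to-all coupled networks we derive an exact criterion for two clusters of arbitrary sizes. Every split of the network can be made stable if the modulus of the shear exceeds an algebraic number $c_A\approx0.0842$, and otherwise equal clusters with unequal amplitudes are never stable. Finally, two further inequalities decide whether a stable state of the pair is stable on every connected bipartite network. They can be met exactly when the modulus of the shear exceeds $c_B\approx2.13$.

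**Identical oscillators with symmetric coupling need not behave identically. One may settle on a large orbit and its partner on a small one, and exchanging their roles gives a second attractor. To use this as a switch, one has to know where it is stable, how different the two outputs can be, and whether the effect survives in a large array. For the Stuart-Landau model these questions have exact answers, and the deciding quantity is the dependence of frequency on amplitude.**

## I. Introduction

The bifurcations of two coupled Hopf normal forms were studied in detail by Aronson, Ermentrout and Kopell [1], who found no stable asymmetric locking in their symmetric setting. Röhm, Lüdge and Schneider [2] showed that complex coupling does allow stable *symmetry-broken amplitude- and phase-locking* (SBL). They gave formulas for these states and proved stability near supercritical pitchfork bifurcations. The remaining stability region, including a secondary Hopf bifurcation, was obtained by simulation. They left open whether equal clusters with unequal amplitudes can be stable in large networks.

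Clusters in all-to-all coupled networks have been studied since Refs. [3, 4], and their stability splits into a longitudinal and a transverse part [5]. The closest work to ours is by Kemeth, Haugland and Krischer [6]. They derived the asymmetric states of the pair and mapped their stability numerically for five values of the shear, including zero. At shear 2 they found numerically that balanced clusters can be stable, and they noted that this does not depend on the even size $N\ge4$. They also located an organizing point, the cluster singularity. Analytical stability boundaries near this point follow from a cubic center manifold approximation [7]. Further away, the bifurcations have been followed mainly by numerical continuation [8].

On bipartite networks, states whose oscillating nodes have equal amplitudes were analyzed in Ref. [9]. Related symmetry-broken states occur in models of polariton condensates [10].

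In this paper we give necessary and sufficient stability conditions that hold arbitrarily far from any bifurcation. To our knowledge, the exact stability region of the pair, the two sharp shear thresholds, and the stability of SBL on all bipartite networks are new. We use no simulations, and all decimals quoted for our results are evaluations of closed formulas.

## II. Model

Let $f(Z)=(\lambda+i\omega+\gamma|Z|^2)Z$ with $\operatorname{Re}\gamma<0$, and let $\sigma=\kappa e^{i\phi}$ with $\kappa>0$. The model of Ref. [2] is

$$\dot Z_{1,2}=f(Z_{1,2})+\sigma(Z_{2,1}-Z_{1,2}).\tag{1}$$

Rescaling $Z$, we set $\gamma=-g$ with $g=1+ic$. Here $c=\operatorname{Im}\gamma/\operatorname{Re}\gamma$ is the shear, and we write $G=1+c^2$. Complex conjugation reverses the signs of $c$, $\phi$ and $\omega$.

We consider two extensions to $N$ oscillators. The first is all-to-all coupling,

$$\dot Z_j=f(Z_j)+\frac{2\sigma}{N}\sum_l(Z_l-Z_j).\tag{2}$$

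The second is

$$\dot Z_j=f(Z_j)+\sigma\sum_lW_{jl}(Z_l-Z_j),\tag{3}$$

where $W$ is the nonnegative weight matrix of a finite, connected, undirected bipartite graph, with each row divided by its sum. This covers trees, even rings and square or cubic lattices. Both models reduce to Eq. (1) for $N=2$.

A solution is *locked* if all $Z_j$ are constant in a common rotating frame. We call it *stable* if all eigenvalues of its linearization have negative real part, apart from the simple zero caused by the rotational symmetry. This implies orbital asymptotic stability.

For a locked state taking two values $Z_1,Z_2$ we define

$$n=|Z_1|^2+|Z_2|^2,\quad z=\frac{|Z_2|^2-|Z_1|^2}{n},\quad \tau=z^2,\quad \frac{Z_2}{Z_1}=ae^{i\psi}=e^\zeta .\tag{4}$$

Thus $z=\tanh\operatorname{Re}\zeta$. The SBL states are those with $z\ne0$, and $a^2=(1+z)/(1-z)$.

## III. Bifurcations and stable solutions of two oscillators

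Let $\chi=\phi-\arctan c$. If $\sin\chi=0$, all SBL states are unstable (Appendix B). Otherwise we put

$$q=\cot\chi,\qquad w=1+q^2,\qquad b=1+cq,\tag{5}$$

and for a branch parameter $\varepsilon$ we write

$$h=b\varepsilon,\qquad P=1-\varepsilon,\qquad d=1-2\varepsilon .$$

**Result 1.** *Up to rotation and exchange of the oscillators, the SBL states of Eq. (1) correspond one-to-one to the solutions $\varepsilon\in(0,1/w)$ of*

$$\lambda=\kappa\cos\phi+\frac{\kappa|\sin\chi|}{\sqrt G}\,\frac{2-b\varepsilon}{\sqrt{\varepsilon(1-\varepsilon)}}.\tag{6}$$

*They are given by*

$$\tau=1-w\varepsilon,\qquad n=\frac{2\kappa|\sin\chi|}{\sqrt{G\varepsilon(1-\varepsilon)}},\qquad \sinh\zeta=-\frac{gnz}{2\sigma}.\tag{7}$$

*The nontrivial eigenvalues are $n$ times the roots of $\eta^3+A_1\eta^2+A_2\eta+A_3$, where*

$$A_1=2h,\qquad A_2=2h-1+\tau(GP-3),\qquad A_3=G\tau(h+2d).\tag{8}$$

*The state is stable if and only if $b>0$, $h+2d>0$ and*

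$$H(\varepsilon):=2h(2h-1-3\tau)+G\tau d\,(h-2)>0.\tag{9}$$

For $q\neq0$, the end $\varepsilon=1/w$ of the branch is the pitchfork bifurcation of Ref. [2]. The condition $h+2d=0$ is its saddle-node bifurcation.

The cubic $H$ supplies the missing boundary. At a simple zero of $H$ with $b>0$ and $h+2d>0$, a pair of eigenvalues crosses the imaginary axis transversally at $\pm in\sqrt{A_3/A_1}$. This is the secondary Hopf bifurcation to modulated oscillations.

The line scan of Ref. [2] uses $c=-5$, $\kappa=0.1$ and $\phi=0.2\pi$. There $q\approx-0.460$ and $b\approx3.30$, and the only zero of $H$ on the branch is $\varepsilon\approx0.428$. The stable interval is therefore $0.047<\lambda<0.102$, in agreement with the reported values of about $0.05$ and $0.1$.

For the global picture, let $\varepsilon_m=1/w$ if $b+2w\ge4$, and $\varepsilon_m=2/(4-b)$ otherwise. At $\varepsilon_m$ the part of the branch with $h+2d>0$ is born.

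**Result 2.** *Fix $c$, $\kappa$ and $\phi$ in (a) and (b).*

*(a) For each $\lambda$, at most one mirror pair of SBL states is stable. The values of $\lambda$ with a stable pair form at most two bounded intervals. For some parameters there are two.*

*(b) A stable SBL state exists for some $\lambda$ if and only if $b>0$ and $A_2(\varepsilon_m)>0$. For every $c$ this holds on a nonempty open set of coupling phases. For $c=0$ that set is $\sqrt5/4<|\cot\phi|<1$.*

*(c) The intensity ratio of every stable SBL state satisfies*

$$a^2+a^{-2}<\max\{6,\ \sqrt G+2\}.\tag{10}$$

*If $G>9$, there is a stable state with $a^2+a^{-2}=\sqrt G-1$.*

By (b), a branch that is stable anywhere is already stable at its birth. By (c), the best intensity ratio of the switch is $|c|+O(1)$.

## IV. Symmetry-broken amplitude- and phase-locking in networks

### A. All-to-all coupling

Consider two clusters of sizes $N_{1,2}=N(1\mp m)/2$. Apart from the balanced anti-phase state, every locked two-cluster state has $z\ne0$. We describe it by $M=z\coth(\zeta/2)=R+iI$, which lies on the circle

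$$(R-1)^2+I^2=1-\tau.\tag{11}$$

With $X=M+mz$, the locking conditions become

$$\sigma=-\frac{gn(M^2-\tau)}{4X},\qquad \lambda=\frac n2\Big[1-z+(1+m)z\operatorname{Re}\frac{g(M+z)}{X}\Big].\tag{12}$$

Conversely, any $n>0$, $0<|z|<1$ and $M$ on this circle with $X\ne0$ define a locked state at the parameters (12). Define $S$ and $D$ by $S\pm D=(1\pm m)(M\pm z)^2/(2X)$, and set

$$\begin{aligned}A_1&=2-2\operatorname{Re}(gS),\\ A_2&=A_1-1-\tau+G(|S|^2-\operatorname{Re}S)-z\operatorname{Re}(g^2D),\\ A_3&=G\big[|S|^2-(1-\tau)\operatorname{Re}S+z\operatorname{Re}(gD\bar S)\big].\end{aligned}\tag{13}$$

For $m=0$ these agree with Eq. (8). Finally, let $z_A\approx0.2301$ be the root of $5z^3-7z^2-3z+1$ in $(0,1)$, and put

$$c_A=\frac{5z_A-1}{\sqrt{(1-z_A)(3+5z_A)}}\approx0.0842.\tag{14}$$

**Result 3.** *(a) For $N_1,N_2\ge2$, a two-cluster state of Eq. (2) with $z\neq0$ is stable if and only if $A_1>0$, $A_3>0$, $A_1A_2>A_3$ and*

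$$|2R-1|<|z|,\qquad 1-R+cI>2|z|.\tag{15}$$

*(b) If $|c|>c_A$, then for every $N$ and every split $N=N_1+N_2$ there are $\lambda>0$ and $\sigma$ with a stable two-cluster state of these sizes and unequal amplitudes.*

*(c) If $|c|\le c_A$ and $N\ge4$ is even, no balanced state with unequal amplitudes is stable, for any $\lambda$ and $\sigma$.*

The question about equal clusters in Ref. [2] therefore has a sharp answer: they can be stable exactly when $|c|>c_A$.

### B. Bipartite networks

Each SBL state of the pair gives a checkerboard solution of Eq. (3), with $Z_1$ on one side of the graph and $Z_2$ on the other. Define

$$B(v)=\frac{2\sqrt{v(2v^2-5v+4)}-\sqrt{2v-1}}{\sqrt{2v-3}},\qquad c_B=\min_{3/2<v\le2}B(v)\approx2.13.\tag{16}$$

**Result 4.** *(a) The checkerboard solution is stable on every connected bipartite graph if and only if it is stable for the pair and*

$$h>2|z|,\qquad q^2(2-\varepsilon)\le2-3\varepsilon.\tag{17}$$

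*These conditions are already necessary for stability on all even rings.*

*(b) Parameters $\lambda,\sigma$ with this property exist if and only if $|c|>c_B$. They then contain an open set.*

The conditions do not depend on the sign of $z$, so both checkerboards are stable together. For the line scan of Ref. [2], they hold for $0.086<\lambda<0.102$. In that window the switch is bistable on a bipartite network of any size and shape.

## V. Discussion

The local theory of Refs. [6, 7] appears as the limit $z\to0$. Equation (15) then forces $M\to(1\pm i\sqrt3)/2$. For $\lambda=1$, Eq. (12) gives $2\sigma\to-g(1\pm i\sqrt3)/2$, which is the known cluster singularity.

Near this point, stable balanced clusters require $|c|\ge1/\sqrt3$, as Eq. (C2) below shows. The true threshold $c_A$ is almost seven times smaller. It is reached at the finite intensity ratio $a^2\approx1.6$, outside the range of a local expansion.

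For bipartite networks we use the standard decomposition into network modes [11, 12]. The additional ingredient is that the Hurwitz determinant of a mode is concave in the squared eigenvalue of $W$. Hence no instability can hide between two stable modes, and infinitely many graphs are controlled by three limiting modes: the uniform one, the decoupled one and the long waves.

Our results concern local stability. They do not describe basins of attraction or decide whether the Hopf bifurcation is supercritical. The slowest decay rate in Result 4 depends on the graph.

## VI. Conclusion

We have determined the full stability region of symmetry-broken amplitude- and phase-locking and extended it to two classes of networks. A pair of oscillators needs no shear to support it. Equal clusters under all-to-all coupling need $|c|>c_A$, and stability on all bipartite networks at once needs $|c|>c_B$. Both thresholds are sharp.

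## Appendix

We use the Routh-Hurwitz criteria. The roots of $\eta^3+A_1\eta^2+A_2\eta+A_3$ all lie in the open left half-plane if and only if $A_1,A_3>0$ and $A_1A_2>A_3$. For $\eta^4+C_3\eta^3+C_2\eta^2+C_1\eta+C_0$ the conditions are $C_0,C_1,C_3>0$ and

$$Y:=C_1C_2C_3-C_1^2-C_3^2C_0>0.$$

We call such polynomials stable. The real-linear map $\delta\mapsto\alpha\delta+\alpha'\bar\delta$ has trace $2\operatorname{Re}\alpha$ and determinant $|\alpha|^2-|\alpha'|^2$.

### A. Two-cluster states and their linearization

On two-cluster states, Eq. (2) reads

$$\dot Z_{1,2}=f(Z_{1,2})+\sigma(1\pm m)(Z_{2,1}-Z_{1,2}).$$

The case $m=0$ is Eq. (1). Neither amplitude of a nonzero locked state can vanish. Equating $\dot Z_1/Z_1$ and $\dot Z_2/Z_2$ gives

$$-2\sigma[\sinh\zeta+m(\cosh\zeta-1)]=gnz.\tag{A1}$$

For $z=0$ this leaves $\psi=0$, or $\psi=\pi$ with $m=0$. For $z\ne0$ we have $e^\zeta=(M+z)/(M-z)$, and $|e^\zeta|^2=(1+z)/(1-z)$ is equivalent to Eq. (11). Equation (A1) and $\operatorname{Re}(\dot Z_1/Z_1)=0$ then become Eq. (12).

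Replace $Z_j$ by $Z_j(1+\delta_j)$ and measure time in units of $1/n$. Since $\sigma e^{\pm\zeta}=-gn(M\pm z)^2/(4X)$, perturbations that preserve the clusters obey

$$\dot\delta_{1,2}=\tfrac g2\big[(S\pm D)(\delta_{1,2}-\delta_{2,1})-2(1\mp z)\operatorname{Re}\delta_{1,2}\big].\tag{A2}$$

The variables $\Delta=\delta_2-\delta_1$ and $\ell=\operatorname{Re}(\delta_1+\delta_2)$ remove the neutral phase:

$$\dot\Delta=g(S\Delta-\operatorname{Re}\Delta-z\ell),\qquad \dot\ell=-\ell-z\operatorname{Re}\Delta-\operatorname{Re}(gD\Delta).$$

With $gS=U+iV$ and $gD=U'+iV'$, the Jacobian in the variables $(\operatorname{Re}\Delta,\operatorname{Im}\Delta,\ell)$ is

$$\begin{pmatrix}U-1&-V&-z\\ V-c&U&-cz\\ -z-U'&V'&-1\end{pmatrix}.$$

Its characteristic polynomial has the coefficients (13). To see this, use

$$U+cV=G\operatorname{Re}S,\qquad U^2+V^2=G|S|^2,$$

$$UU'+VV'+c(VU'-UV')=G\operatorname{Re}(gD\bar S).$$

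The remaining perturbations have zero sum within each cluster. They leave the mean field unchanged, and in clusters 1 and 2 they obey

$$\dot\delta=\tfrac g2\big[(M-1\pm2z)\delta-(1\mp z)\bar\delta\big].$$

The trace is $R-1-cI\pm2z$. By Eq. (11), the determinant is $\frac G2[\tau\pm z(2R-1)]$. Both traces are negative and both determinants positive exactly when Eq. (15) holds. This proves Result 3(a).

### B. The pair of oscillators

**Result 1.** For $m=0$ we have $D=z$ and $S=K$, where

$$K:=z\coth\zeta=\tfrac12(M+\tau/M).$$

If $\sin\chi=0$, Eq. (A1) makes $\sinh\zeta$ real, so $K=1$. Then $A_1=0$ and $A_3=2G\tau>0$. One eigenvalue is negative and the three sum to zero, so the state is unstable.

Otherwise write $-2\sigma/g=k(q+i)$ with $k=-2\kappa\sin\chi/\sqrt G$. The real and imaginary parts of Eq. (A1) are

$$\cos\psi=\frac{nq\sqrt{1-\tau}}{kw},\qquad \sin\psi=-\frac{nz\sqrt{1-\tau}}{kw}.$$

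Put $\varepsilon=(1-\tau)/w$, so that $q^2+\tau=wP$. These two equations determine a phase $\psi$ exactly when $n^2\varepsilon P=k^2$, which gives Eq. (7). Moreover,

$$K=\frac{k(q+i)\cosh\zeta}{n}=\frac{(q+i)(q-i\tau)}{w}=P+iq\varepsilon.\tag{B1}$$

Hence $\operatorname{Re}(gK)=1-h$ and $|K|^2-\operatorname{Re}K=-\tau\varepsilon$.

The remaining locking condition is $\operatorname{Re}(\dot Z_1/Z_1+\dot Z_2/Z_2)=0$. It reads $2(\lambda-\kappa\cos\phi)=n(2-h)$, which is Eq. (6). Equation (13) reduces to Eq. (8), and $A_1A_2-A_3=H$. This proves Result 1.

Differentiating Eq. (6) shows that $d\lambda/d\varepsilon$ is a negative multiple of $h+2d$. If the roots of the characteristic polynomial are $-\eta_0$ and $\mu\pm i\nu$, then

$$H=-2\mu[(\eta_0-\mu)^2+\nu^2].$$

A simple zero of $H$ with $A_1,A_3>0$ is therefore a transversal crossing in $\lambda$.

**Result 2(a).** Stable states lie in $(0,\varepsilon_m)$, where $\lambda$ is strictly decreasing in $\varepsilon$. This gives uniqueness. Since $H$ is cubic and $H(0)=-2G<0$, it is positive on at most two subintervals, both bounded away from $\varepsilon=0$. If $b>0$, then $\varepsilon_m<1$, so their images in $\lambda$ are bounded.

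For $c=20$ and $q=1/4$ we have $b=6$ and $\varepsilon_m=16/17$. The signs of $H$ at $\varepsilon=1/2,\ 3/4,\ 16/17$ are $+,-,+$, so two intervals occur.

**Result 2(b).** At $\varepsilon_m$ we have $A_3=0$ and $H=2hA_2$. Sufficiency follows by continuity.

For necessity, suppose that the state at some $\varepsilon_0<\varepsilon_m$ is stable, so that $b>0$. The function $u=H/(2h\tau)$ satisfies

$$u'(\varepsilon)=\frac{2b-w}{\tau^2}+G\Big(\frac1{b\varepsilon^2}-1\Big).$$

If $\varepsilon_m<1/w$ and $u$ is increasing, then $H(\varepsilon_m)>0$, as required.

*Case $2b>w$.* If $b+2w\ge4$, then $A_2(\varepsilon_m)=2b/w-1>0$. Otherwise $b<2$ and $\varepsilon_m=2/(4-b)$.

- For $b\le3/2$ we have $b\varepsilon_m^2<1$, so $u'>0$.
- For $b>3/2$ we have $h>6/5$ and $\tau<1/5$ at $\varepsilon_m$, so $A_2(\varepsilon_m)>0$.

*Case $2b\le w$.* Now $2h\le1-\tau$, so the first term of $H$ is negative and $h<2$. Thus $H(\varepsilon_0)>0$ requires $\varepsilon_0>1/2$, which gives $w<2$ and $b<1$. Also $0<A_2(\varepsilon_0)\le\tau(GP-4)$ gives $G>8$.

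Since $|cq|<1$, it follows that $w<8/7$ and $b<4/7$. Hence $\varepsilon_m=2/(4-b)<7/12$, and $\tau>1/3$ on $(0,\varepsilon_m]$. Therefore

$$u'>-\tfrac{72}{7}+8\big(\tfrac{36}{7}-1\big)>0.$$

This proves the criterion. For $c\ge0$, any $q$ slightly below $c+\sqrt G$ satisfies $2b>w$ and $b+2w>4$, so stable phases exist. For $c=0$, the criterion is $q^2<1$ when $q^2\ge1/2$, and $16q^2>5$ when $q^2<1/2$.

**Result 2(c).** We have $a^2+a^{-2}=4/(1-\tau)-2$ and

$$\frac{h}{1-\tau}=\frac{1+cq}{1+q^2}\le\frac{1+\sqrt G}{2}.\tag{B2}$$

If $d<0$, then $\tau<1/2$ and $a^2+a^{-2}<6$. If $d\ge0$, then $H>0$ forces $2h>1+3\tau$. Together with Eq. (B2), this gives $4/(1-\tau)<4+\sqrt G$.

For $G>9$, choose $q$ to give equality in Eq. (B2), and take $\varepsilon=2/b<1/w$. Then $h=2$, $h+2d>0$ and $H=12(1-\tau)>0$. This state is stable and has $4/(1-\tau)=1+\sqrt G$.

### C. The threshold for all-to-all coupling

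Let $J=cI(R-\tau)$. From $|M|^2=2R-\tau$ we obtain

$$|M|^2K=R^2+iI(R-\tau),\qquad |M|^2|K|^2=R^2-\tau I^2.$$

The definitions of $S$ and $D$ give

$$S=\frac{M(K+mz)}{X}=\frac12\Big(X+\frac{\tau(1-m^2)}X\Big),\qquad D=\frac{M(z+mK)}X.$$

It follows that

$$\begin{aligned}|X|^2\operatorname{Re}S&=R(R+mz)(1+mz),\\ |X|^2(|S|^2-\operatorname{Re}S)&=-\tau I^2-mzR(1-R)+m^2\tau(R-\tau),\\ |X|^2\operatorname{Re}(gD\bar S)&=z(R^2+J)+mR^2(1+\tau)+m^2z(R^2-J).\end{aligned}\tag{C1}$$

Inserting these in Eq. (13) yields

$$\begin{aligned}\frac{|X|^2A_3}{G}={}&\tau(2R^2-I^2+J)+mzR\,[2R-1+\tau(1+2R)]\\&+m^2\tau(R+R^2+\tau R-\tau-J).\end{aligned}\tag{C2}$$

For $z>0$ and $|I|=\sqrt{2R-R^2-z^2}$, define

$$\Phi=3R^2-2R+z^2+c_A|I|(R-z^2),\qquad \Psi=1-R-2z+c_A|I|.$$

On the line $R=(1+z)/2$ we have $4I^2=(1-z)(3+5z)$. There $\Psi=0$ means $2c_A|I|=5z-1$, and $\Phi=0$ then reduces to $5z^3-7z^2-3z+1=0$. So both functions vanish at $(R_A,z_A)$, where $R_A=(1+z_A)/2$.

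**Result 3(c).** Suppose that a balanced state is stable for some $|c|\le c_A<0.085$. We may take $z>0$.

Equation (15) gives $\Psi>0$ and $(1-z)/2<R<1.085-2z$. Hence $z<0.39$ and $R>0.305>\tau$. Now $A_3>0$ and Eq. (C2) imply $\Phi>0$. On the other hand,

$$\Phi<3R^2-1.915R+\tfrac14(1.085-R)^2 .$$

The right side is convex in $R$, and it is negative at $R=0.305$ and at $R=1/2$. Thus $R>1/2$.

Using Eq. (15) again, $(R,z)$ lies in the rectangle $[0.5,0.65]\times[0,0.3]$, which also contains $(R_A,z_A)$. On this rectangle $0.8\le|I|\le1$, and differentiation gives

$$-1<\Psi_R<0,\qquad \Psi_z\le-2,\qquad \Phi_R\ge1,\qquad 0\le\Phi_z\le0.6 .$$

Write $\Delta R=R-R_A$ and $\Delta z=z-z_A$. Equation (15) gives $\Delta R<\Delta z/2$. We apply the mean value theorem in two cases.

- If $\Delta z\le0$, then $\Delta R<0$, so $\Phi<0$.
- If $\Delta z>0$, then $\Psi>0$ forces $\Delta R<-2\Delta z$, so $\Phi<-1.4\,\Delta z<0$.

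Both contradict $\Phi>0$.

**Result 3(b).** We may assume $c>c_A$ and $0\le m<1$. We choose $z>0$ and $I>0$, for which Eq. (12) gives $\lambda>0$. It suffices to verify the conditions of Result 3(a), since a cluster of size one has no transverse modes.

*Case $c>1/\sqrt3$ or $m\ge1/3$.* Put $2R-1=\theta z$ with fixed $\theta\in(0,1)$, and let $z\to0$. Equation (15) holds for small $z$. Moreover,

$$A_1\to\tfrac12(3+\sqrt3c),\qquad A_2\to\tfrac12(1+\sqrt3c),\qquad A_3\to0.$$

By Eq. (C2),

$$\frac{4A_3}{G\tau}\to\sqrt3c-1+2m\theta+m^2(3-\sqrt3c).$$

At $\theta=1$ this limit equals $(1+m)[3m-1+\sqrt3c(1-m)]>0$. The state is therefore stable for $\theta$ near 1 and small $z$.

*Case $c\le1/\sqrt3$ and $m<1/3$.* Take $z=z_A\approx0.2301$ and $R=R_A\approx0.6150$, so that $I\approx0.8938$. Since $c>c_A$, the second inequality in Eq. (15) holds and the first term in Eq. (C2) is positive. The other two terms are nonnegative, so $A_3>0$.

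We have $|X|^2\ge|M|^2>1.177$, $\operatorname{Re}X<0.692$ and $|K|<0.535$. The formulas for $S$ and $D$, together with Eq. (C1), give

$$\operatorname{Re}S<0.362,\quad \operatorname{Im}S>0.426,\quad |D|<0.41,\quad |S|^2-\operatorname{Re}S>-0.052 .$$

Consequently,

$$A_1>1.276+0.852c>1.34,\qquad A_2>A_1-1.053-0.147G>0.14.$$

Equation (C2) gives $A_3<0.05$, so $A_1A_2>A_3$.

All conditions are now strict except $2R-1=z$. Decreasing $R$ slightly makes that one strict too, and the state is stable.

### D. Bipartite networks

**Network modes.** Measure time in units of $2/n$. As in Eq. (A2), the linearization is

$$\dot\delta_j=g\Big[(K\pm z)\Big(\delta_j-\sum_lW_{jl}\delta_l\Big)-2(1\mp z)\operatorname{Re}\delta_j\Big],$$

where the upper sign applies on the side carrying $Z_1$.

Conjugating $W$ with the square roots of the degrees makes it symmetric. A real singular value decomposition of its off-diagonal block then splits the system into blocks

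$$\dot\delta_\pm=\mathcal L_\pm\delta_\pm-\mu\beta_\pm\delta_\mp,\qquad \mathcal L_\pm\delta=\alpha_\pm\delta-g(1\mp z)\bar\delta,$$

with $\alpha_\pm=g(K-1\pm2z)$ and $\beta_\pm=g(K\pm z)$. By connectedness, $\mu=1$ occurs once and describes the pair. All other blocks have $0\le\mu<1$. If the sides differ in size, there are also uncoupled copies of $\mathcal L_+$ or $\mathcal L_-$. In particular, stability of the pair is necessary, so we assume $\sin\chi\ne0$.

Put

$$F=P(1-\tau)>0,\qquad T=2\tau-F,\qquad E=P\varepsilon(q-c)^2\ge0.$$

Equation (B1) gives

$$Q_\pm(\eta):=\det(\eta-\mathcal L_\pm)=\eta^2+2(h\mp2z)\eta+G(T\pm2zd).$$

With $\Gamma=g(q+i)=q-c+ib$, it also gives

$$\beta_+\beta_-=P\varepsilon\Gamma^2,\qquad \alpha_++\alpha_-=2i\varepsilon\Gamma,\qquad P\varepsilon|\Gamma|^2=GF.$$

Let $x=\mu^2$. By the Schur complement formula, a block has the characteristic polynomial

$$p(\eta;x)=Q_+Q_--x\Big\{2\operatorname{Re}\big[(\eta-\bar\alpha_+)(\eta-\bar\alpha_-)\beta_+\beta_-\big]+\text{const}\Big\}+x^2G^2F^2,$$

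where $\eta$ is treated as real. The neutral phase gives $p(0;1)=0$, which fixes the constant. The coefficients of $p$ are

$$\begin{aligned}C_3&=4h,\\ C_2&=4h^2-16\tau+2GT+2x(GF-2E),\\ C_1&=4G(hT+4\tau d+xFh),\\ C_0&=G^2(1-x)\big[4\tau(\tau-F-d^2)+(1-x)F^2\big].\end{aligned}\tag{D1}$$

The Hurwitz determinant $Y(x)$ is a polynomial of degree at most two. Its $x^2$ coefficient is

$$32GFh^2(GF-2E)-32G^2F^2h^2=-64\,GFh^2E\le0 .$$

Thus $Y$ is concave. We also note that

$$\tau-F-d^2=\varepsilon\,[\,2-3\varepsilon-q^2(2-\varepsilon)\,].\tag{D2}$$

**Result 4(a).** Suppose that the pair is stable and Eq. (17) holds. By Eqs. (D1) and (D2), $C_0>0$ on $[0,1)$. Also $T>0$ and

$$T^2-4\tau d^2=4\tau(\tau-F-d^2)+F^2>0.$$

Together with $h>2|z|$, this makes $Q_+$ and $Q_-$ stable. Hence $C_1(0)>0$ and $Y(0)>0$.

At $x=1$ we have $C_1=8A_3>0$ and $Y=64A_3H>0$. Since $C_1$ is affine and $Y$ is concave, both are positive on $[0,1]$. Every block with $x<1$ is therefore stable, and so is the checkerboard on every graph.

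Conversely, a ring whose size $N$ is divisible by four has blocks with $x=0$ and $x=\cos^2(2\pi/N)$. The first requires $h>2|z|$. As $N\to\infty$, the second requires $\tau-F-d^2\ge0$. By Eq. (D2), these are the conditions (17).

**Result 4(b).** The second condition in Eq. (17) gives $\varepsilon\le2/3$ and

$$\tau\ge\frac{2-5\varepsilon+4\varepsilon^2}{2-\varepsilon}>\frac7{32}.$$

In particular, $|z|>1/3$ and $2|z|>\varepsilon$. The first condition reads $cq>2|z|/\varepsilon-1>0$, so $q\ne0$ and $\varepsilon<2/3$.

At fixed $\varepsilon$, the bound $(2|z|/\varepsilon-1)/|q|$ decreases with $|q|$. Its minimum is attained at $q^2=(2-3\varepsilon)/(2-\varepsilon)$ and equals $B(1/\varepsilon)$. For $v\ge2$ we have

$$v(2v^2-5v+4)-4(2v-3)=(v-2)^2(2v+3)\ge0,\qquad \frac{2v-1}{2v-3}\le3.$$

Hence $B(v)\ge B(2)=4-\sqrt3$ there, and $|c|>c_B$ is necessary.

Now let $|c|>c_B$. Choose $v\in(3/2,2]$ with $B(v)<|c|$, taking $v=2$ whenever $|c|>4-\sqrt3$. Set $\varepsilon=1/v$ and $q^2=(2-3\varepsilon)/(2-\varepsilon)$ with $cq>0$. Equations (5) and (6) provide the corresponding $\phi$ and $\lambda$, and Eq. (17) holds.

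It remains to check that the pair is stable. Since $h>2|z|$ and $|d|<1/3<|z|$, we have $b>0$ and $h+2d>0$. Furthermore,

$$2h-1-3\tau>(3|z|-1)(1-|z|)>0,$$

so the first term of $H$ is positive. The second term vanishes if $v=2$. If $v<2$, then $d<0$ and $|c|\le4-\sqrt3$, so Eq. (B2) gives $h<2$ and the second term is positive. Thus $H>0$.

A slight decrease of $|q|$ makes all inequalities strict, which gives an open set of parameters.
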